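# Fermion-loop corrections to $B\to J/\psi+{\it anything}$ to all orders, and a linear power correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the terms of the color-singlet rate for $B\to J/\psi+{\it anything}$ that involve the large octet Wilson coefficient, to all orders in $\alpha_s$ and at leading order in the number $n_f$ of light flavors. We give the two-loop fermionic helicity amplitudes in closed form, together with the singlet–octet interference at order $\alpha_s^2n_f$. The interference has an infrared renormalon at $u=1/2$, which real emission doubles instead of cancelling. No term of the usual NRQCD factorization formula can absorb it, so that formula misses a correction linear in $\Lambda_{QCD}$. With naive non-abelianization, the $\alpha_s^2\beta_0$ terms move the central singlet branching ratio from $0.7\times10^{-3}$ to $1.3\times10^{-3}$.

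## 1 Introduction

The inclusive decay $B\to J/\psi+{\it anything}$ proceeds through $b\to qc\bar c$, with $q=s,d$. In the color-singlet mechanism, the $c\bar c$ pair is produced at short distances with the quantum numbers of the $J/\psi$. The tree amplitude is proportional to a small Wilson coefficient $C_0$, so loops proportional to the large octet coefficient $C_2$ compete with it.

Bergström and Ernström [1] therefore proposed a double expansion in $\alpha_s$ and $C_0/C_2$. Soares and Torma [2] calculated the one-loop amplitude in that expansion and found a branching ratio of $0.9^{+1.1}_{-0.3}\times10^{-3}$, against a measured $(0.80\pm0.08)\%$. Beneke, Maltoni and Rothstein [3] gave the next-to-leading order (NLO) singlet and octet coefficients in NRQCD [4]. Their strict NLO singlet rate is negative, and they concluded that higher orders are needed. Other work has treated relativistic corrections [5], the initial hadron [6] and Sudakov logarithms [7].

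Here we go beyond one loop by summing chains of light-quark loops. This gives the terms $\alpha_s^{k+1}n_f^k$ exactly, for every $k$. It also tests the assumption that the charmonium decouples from the $b\to q$ transition at long distances. We find that the decoupling fails at first order in $\Lambda_{QCD}$.

The method is that of Ref. [8]. It has been applied to exclusive heavy-to-heavy $B$ decays [9] and to quarkonium annihilation [10]. The calculation is not a complete next-to-next-to-leading order one, since the $\alpha_s^2$ terms without a quark loop remain unknown.

Section 2 sets up the calculation. Sections 3 and 4 treat the two-body and multi-parton decays, and Section 5 gives the results.

## 2 The weak Hamiltonian and the charm–gluon vertex

We neglect penguin operators and the mass of $q$. With $\chi=1-\gamma_5$,

$$H_{eff}=\frac{G_F}{\sqrt2}\sum_qV_{cb}V_{cq}^*\left[a\,\bar c\gamma_\mu\chi c\;\bar q\gamma^\mu\chi b+3\kappa\,\bar cT^a\gamma_\mu\chi c\;\bar qT^a\gamma^\mu\chi b\right],\tag{1}$$

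where $a=C_0/3$ and $\kappa=2C_2/3$ in the notation of Ref. [2].

The momenta of $b$, $q$, $J/\psi$ and the gluon are $p$, $p'$, $P$ and $k$. We set $m_b=1$ and $M=m_{J/\psi}=2m_c$, and define

$$r=M^2,\qquad\delta=1-r,\qquad\sigma=2-r .$$

Each charm quark carries momentum $P/2$. The pair is projected with $(f/12)\not\epsilon(\not P+M)$, where $f$ is the decay constant and $\epsilon$ the outgoing polarization. After removing the factor $G_FV_{cb}V_{cq}^*fM/\sqrt2$, the tree amplitude is $a\,\bar u_q\not\epsilon\chi u_b$.

The octet operator contributes when one gluon attaches to the charm pair. The eikonal terms of $c$ and $\bar c$ cancel. For any $k^2$, what remains is

$$-\frac{g\kappa}{8M}\,\frac{{\rm Tr}\left[\not\epsilon(\not P+M)(\gamma_\alpha\not k\gamma_\mu-\gamma_\mu\not k\gamma_\alpha)\chi\right]}{k^2+P\cdot k}\,T^a\gamma^\mu\chi
=g\kappa\,T^a\,\frac{\Gamma(\epsilon,\alpha,k)\,\chi}{k^2+P\cdot k},\tag{2}$$

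to be placed on the $b\to q$ line. Here $\Gamma$ is the antisymmetrized product of three Dirac matrices, and the quark–gluon vertex is $ig\gamma_\alpha T^a$. The vertex (2) vanishes on contraction with $k^\alpha$. It also obeys

$$\gamma^\alpha\not v\,\Gamma(\epsilon,\alpha,k)=-\Gamma(\epsilon,\alpha,k)\not v\gamma^\alpha=2K_\epsilon(v),\qquad K_\epsilon(v)=(v\cdot\epsilon)\not k-(v\cdot k)\not\epsilon .\tag{3}$$

Let $\hat\alpha=\beta_0\alpha_s(m_b)/4\pi$ in the $\overline{\rm MS}$ scheme. Suppose that a one-gluon quantity equals $(\alpha_s/4\pi)X(u)$ when the gluon denominator is $(-k^2)^{1+u}$. Its sum over quark-loop insertions is then the formal series [8]

$$\langle X\rangle=\frac1{\beta_0}\int_0^\infty du\,e^{-u/\hat\alpha}\,e^{5u/3}X(u).\tag{4}$$

With $\beta_0=-2n_f/3$, this is exact at leading order in $n_f$. Restoring $\beta_0=11-2n_f/3$ is an approximation, called naive non-abelianization.

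The rate takes the form

$$\frac{\Gamma}{\Gamma_0}=\delta^2\left(|a_L|^2+2r|a_T|^2\right)+C_F\kappa\,\langle aR_I+\kappa R_8\rangle,\qquad\Gamma_0=\frac{G_F^2|V_{cb}|^2f^2m_b^3}{16\pi}.\tag{5}$$

The amplitudes $a_L$ and $a_T$ describe $b\to qJ/\psi$ with a longitudinal or transverse $J/\psi$. The functions $R_I$ and $R_8$ describe an additional gluon or light-quark pair.

Radiative corrections proportional to $a^2$ either renormalize $f$ or coincide with those to $t\to bW$. They are of higher order in the double expansion, and we omit them as in Ref. [2].

## 3 The $b\to qJ/\psi$ amplitude at leading order in $n_f$

### 3.1 The Borel transform

The gluon from the vertex (2) is absorbed by $q$ or by $b$. By Eq. (3), the correction to the amplitude is

$$\frac{\alpha_sC_F\kappa}{4\pi}\int\frac{d^4k}{i\pi^2}\,\frac{2}{(-k^2)^{1+u}(k^2+P\cdot k)}\;\bar u_q\left[\frac{K_\epsilon(p')-K_\epsilon(k)}{k^2-2p'\cdot k}+\frac{\Gamma(\epsilon,p,k)-K_\epsilon(k)}{k^2+2p\cdot k}\right]\chi u_b .\tag{6}$$

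This converges in four dimensions for $0<u<1/2$.

In each term, a Feynman parameter combines the two quark denominators into $(k^2+2w\cdot k)^2$, with

$$w=\xi P+(2\xi-1)p',\qquad\Delta\equiv w^2=\xi\eta,\qquad\eta=\sigma\xi-\delta-i0 .$$

The measure is $2\,d\xi$. The first term covers $0<\xi<1/2$ and the second covers $1/2<\xi<1$. The loop integrals are

$$\int\frac{d^4k}{i\pi^2}\frac{\{k^\mu,\;k^\mu k^\nu\}}{(-k^2)^{1+u}(k^2+2w\cdot k)^2}=\Delta^{-u}\left\{-B_1\frac{w^\mu}{\Delta},\;B_2\left(\frac{w^\mu w^\nu}{\Delta}-\frac{g^{\mu\nu}}{2u}\right)\right\},$$

where

$$B_n=\frac{\Gamma(n-2u)\,\Gamma(1+u)}{\Gamma(n+1-u)} .$$

Define $\mathcal V=\bar u_q\not\epsilon\chi u_b$ and $\mathcal W=(p\cdot\epsilon)\,\bar u_q(1+\gamma_5)u_b$. At $k=w$, the Dirac equation gives

$$K_\epsilon(p')\to\xi\left(\mathcal W-\tfrac\delta2\mathcal V\right),\quad\Gamma(\epsilon,p,w)\to(1-\xi)\left(\mathcal W-\tfrac\delta2\mathcal V\right),\quad K_\epsilon(w)\to\xi(2\xi-1)\mathcal W-\Delta\mathcal V .$$

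For longitudinal polarization $\mathcal W=\delta\mathcal V/2$, and for transverse polarization $\mathcal W=0$. Equation (6) therefore equals $(\alpha_sC_F\kappa/4\pi)F_h(u)\,\mathcal V$, with

$$F_L(u)=2B_2\int_0^1d\xi\,\Delta^{-u}\left[2-\frac3u-\frac{\delta(2\xi-1)}{\eta}\right],\tag{7}$$

$$F_T(u)=2\int_0^1d\xi\,\Delta^{-u}\left[\left(2-\frac3u\right)B_2+B_1\,\frac{\delta\min(\xi,1-\xi)}{\Delta}\right].\tag{8}$$

### 3.2 The two-loop fermionic terms

Write $F_h=-3/u+F_h^{(0)}+uF_h^{(1)}+\dots$, and set

$$l=\ln\delta-i\pi,\qquad Z={\rm Li}_2(\sigma/\delta-i0)-\tfrac12l^2 .$$

The expansion uses $B_1=1+u+\dots$ and $2B_2=1-u/2+(\pi^2/3-5/4)u^2+\dots$, together with

$$\int_0^1\frac{d\xi}{\eta}=-\frac l\sigma,\qquad\int_0^1\frac{\ln\Delta}{\eta}\,d\xi=\frac Z\sigma,$$

$$\int_0^1\ln\Delta\,d\xi=\frac{\delta l}\sigma-2,\qquad\int_0^1\ln^2\!\Delta\,d\xi=8-\frac{2\delta}\sigma(2l+Z).$$

For $\xi>1/2$ we also use $\delta(1-\xi)/\Delta=\delta/\eta+r/\eta-1/\xi$. This leads to one further integral,

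$$Z_T=\int_{1/2}^1\left(\frac r\eta-\frac1\xi\right)\ln\Delta\,d\xi=\frac2\sigma\left[{\rm Li}_2\!\left(\frac{2\delta}\sigma\right)-{\rm Li}_2\!\left(\frac\delta\sigma\right)-\ln2\ln\frac\sigma2-\frac r4\ln^2\frac r4\right].$$

The one-loop coefficients are

$$F_L^{(0)}=-\frac52-\frac{2\delta}\sigma+\frac{\delta(6-4r)}{\sigma^2}\,l,\qquad F_T^{(0)}=-\frac52+\frac{\delta l-2r\ln r-4\delta\ln2}{\sigma}.\tag{9}$$

The two-loop fermionic coefficients are

$$F_L^{(1)}=-\frac94-\pi^2-\frac{3\delta}\sigma+\frac{\delta}{\sigma^2}\left[(7-4r)\,l+(6-4r)Z\right],\tag{10}$$

$$F_T^{(1)}=-\frac94-\pi^2+\frac{\delta(l/2+Z)-2r\ln r-4\delta\ln2}{\sigma}-2Z_T .\tag{11}$$

### 3.3 Matching to $W$ exchange

The pole at $u=0$ cancels against the region $k\sim M_W$ of the full theory. This region can also be calculated in four dimensions, so no evanescent operators are needed.

Only the four diagrams with a gluon between the two charged currents contribute to it. At zero external momenta, their Dirac structures are $1,1,-4,-4$ times the tree structure. Their color factor projects onto the singlet pair as $C_F/3$. Their common loop integral, continued from $u<0$, is

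$$\frac{\alpha_s}{4\pi}\int_0^\infty\frac{dk_E^2}{(k_E^2)^{1+u}}\frac{M_W^2}{M_W^2+k_E^2}=-\frac{\alpha_s}{4\pi}\,\frac{\pi M_W^{-2u}}{\sin\pi u}.$$

With the tree values $a=1/3$ and $\kappa=2/3$, the all-order amplitude is thus

$$a_h=\frac13+C_F\kappa\left\langle F_h(u)+\frac{3\pi}{\sin\pi u}\,M_W^{-2u}\right\rangle .\tag{12}$$

It is finite and contains no factorization scale.

We next express it through the NLO Wilson coefficient in naive dimensional regularization [11]. At large $n_f$, the expression for that coefficient given in Ref. [2] becomes

$$a(\mu)=\frac13+\frac{C_F\kappa}{\beta_0}\left[3\ln\frac{\hat\alpha_W}{\hat\alpha_\mu}+5\hat\alpha_W+\frac{\hat\alpha_\mu}2\right],$$

where $\hat\alpha_\mu=\beta_0\alpha_s(\mu)/4\pi$ and $\hat\alpha_W$ is its value at $M_W$. Expanding Eq. (12), with $L_\mu=5/3+\ln(\mu^2/m_b^2)$, gives

$$\begin{aligned}a_h=a(\mu)+\frac{C_F\kappa}{\beta_0}\Big\{&\hat\alpha_\mu\left[F_h^{(0)}-3L_\mu-\tfrac12\right]+\hat\alpha_\mu^2\left[F_h^{(1)}+L_\mu F_h^{(0)}-\tfrac32L_\mu^2\right]\\&+\hat\alpha_W^2\left[\tfrac{25}6+\tfrac{\pi^2}2\right]+\dots\Big\}.\end{aligned}\tag{13}$$

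The first bracket reproduces the amplitudes $g_{1,2}$ of Ref. [2], including their constant and imaginary terms, through $a_L=g_1-g_2$ and $a_T=g_1-g_2/r$.

## 4 The multi-parton decays

Let $(\alpha_s/4\pi)\rho_i(t)$ be the rate for emitting a gluon of squared mass $t$, normalized as in Eq. (5). The sum of the gluon and quark-pair cuts is then given by [8]

$$R_i(u)=-\frac{\sin\pi u}{\pi}\int_0^{(1-\sqrt r)^2}\frac{dt}{t^{1+u}}\,\rho_i(t),\qquad i=I,8,\tag{14}$$

continued from $u<0$.

The propagator denominators are

$$D_c=2k\cdot(P+k),\qquad D_q=(p'+k)^2,\qquad D_b=1-(p-k)^2=D_c+D_q-2t .$$

A spin- and color-averaged squared amplitude contributes $(r/32\pi^2)\int dD_c\,dD_q\,|\mathcal M|^2$ to $\Gamma/\Gamma_0$. The integral runs over the Dalitz region.

### 4.1 The interference term

The singlet operator radiates from $q$ and $b$ through

$$ga\,\bar u_qT^a\left[-\frac{\gamma_\alpha(\not p'+\not k)\not\epsilon\chi}{D_q}+\frac{\not\epsilon\chi(2p_\alpha-\not k\gamma_\alpha)}{D_b}\right]u_b .$$

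Its interference with Eq. (2) is $8g^2C_Fa\kappa\,(N_q-N_b)/r$. Using Eq. (3) and $\Pi^{\mu\nu}=-g^{\mu\nu}+P^\mu P^\nu/r$, we find

$$\begin{aligned}N_q&=\frac{r\,\Pi^{\mu\nu}}{D_cD_q}\,{\rm Tr}\left[K_\mu(p')\not p\gamma_\nu(\not p'+\not k)\right]\\&=\frac{2\delta t(1+t)}{D_cD_q}+\frac{2(t^2-tD_q-r\delta)}{D_c}+\frac{(2r-1)t}{D_q}+D_c+2D_q-2+r-3t,\\[1ex]
N_b&=\frac{r\,\Pi^{\mu\nu}}{D_cD_b}\,{\rm Tr}\left[\not p'\{\Gamma(\mu,p,k)\not p+K_\mu(p)\not k\}\gamma_\nu\right]\\&=\frac{t[2\delta(1+t)-4r]}{D_cD_b}-\frac{2(r+r^2+t^2+tD_b)}{D_c}+\frac{4r-(3-2r)t+D_c}{D_b}+2D_b-D_c-2-r+3t .\end{aligned}$$

Their difference gives

$$\begin{aligned}\rho_I(t)=4\int dD_c\,dD_q\bigg\{&2r+\frac{4r^2}{D_c}-\frac{4r+D_c}{D_b}\\&+t\left[\frac{2\delta(1+t)}{D_c}\left(\frac1{D_q}-\frac1{D_b}\right)+\frac{4r}{D_cD_b}+\frac{2r-1}{D_q}+\frac{3-2r}{D_b}\right]\bigg\}.\end{aligned}\tag{15}$$

Write $R_i=R_i^{(0)}+uR_i^{(1)}+\dots$. The leading term is

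$$R_I^{(0)}=\rho_I(0)=-\delta(1+9r+12r^2)-22r^2\ln r .$$

The next term is derived in the Appendix. With $\theta={\rm artanh}\sqrt\delta$, it is

$$\begin{aligned}R_I^{(1)}={}&-2R_I^{(0)}\ln\delta+2(3-14r+33r^2)\,{\rm Li}_2(\delta)-2r(3+2r-6r^2)\ln r\\&-2\delta(6+2r+5r^2)+16r^2\theta\,(\sigma\theta-2\sqrt\delta)-4Q_4,\end{aligned}\tag{16}$$

where $Q_4$ is a one-dimensional integral of elementary functions, given there.

### 4.2 The octet term

Let $z=(P+k)^2$, and let $\lambda=\lambda(z,r,t)=D_c^2-4zt$ be the Källén function. The square of the numerator in Eq. (2) gives the tensor

$$k_\mu k_\nu-tg_{\mu\nu}-\frac1r\left[(P\cdot k)^2g_{\mu\nu}-P\cdot k\,(k_\mu P_\nu+P_\mu k_\nu)+tP_\mu P_\nu\right].$$

We average it over angles in the rest frame of $P+k$. Its time component is then $\lambda/2z$, and each space component is $2t+\lambda(1/r+1/z)/6$.

The $b\to q$ trace weights these components by $2(1-z)/z$ and $2(1-z)(1+2z)/z$, respectively. Also, $\int dD_q=(1-z)\sqrt\lambda/z$. Hence

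$$\rho_8(t)=\frac23\int_{(\sqrt r+\sqrt t)^2}^1dz\,\frac{(1-z)^2}{z^3}\sqrt\lambda\left[c_0-\frac{4zt}{D_c^2}\,c_1\right],\tag{17}$$

with $c_0=2z^2+z+2zr+4r$ and $c_1=2z^2+z+r-4zr$. At $t=0$,

$$R_8^{(0)}=\tfrac19\delta(1+37r-8r^2)-\tfrac23(1-6r)\ln r,$$

which agrees with the three-body rate of Ref. [2].

Equations (7), (8), (12), (14), (15) and (17) determine the one-chain terms of Eq. (5) to all orders.

## 5 Results

### 5.1 The renormalon at $u=1/2$

A pole at $u=u_0$ makes Eq. (4) ambiguous by a term of order $e^{-u_0/\hat\alpha}=(\Lambda/m_b)^{2u_0}$, where $\Lambda$ is the one-loop QCD scale.

The function $F_L$ is regular at $u=1/2$. In $F_T$, the factor $B_1$ behaves as $1/(1-2u)$. Its coefficient follows from

$$\int_0^{1/2}\frac{\xi\,d\xi}{\Delta^{3/2}}=\left[-\frac2\delta\sqrt{\frac\xi\eta}\,\right]_0^{1/2}=-\frac2{\delta\sqrt r},$$

$$\int_{1/2}^1\frac{(1-\xi)\,d\xi}{\Delta^{3/2}}=-\frac2{\delta^2}\left[\sqrt{\frac\xi\eta}+\sqrt{\frac\eta\xi}\,\right]_{1/2}^1=\frac{2(1-\sqrt r)^2}{\delta^2\sqrt r}.$$

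Therefore

$$F_T(u)\simeq-\frac{8}{1+\sqrt r}\,\frac1{1-2u}.\tag{18}$$

For real emission, a pole at $u=1/2$ comes from a $\sqrt t$ term in $\rho_i$. In Eq. (15), only $4r^2/D_c$ and $-4r/D_b$ can produce one. The other terms approach their $t=0$ values with corrections $O(t\ln^2t)$.

Near the soft end point, the phase-space measures for these two terms are

$$\frac\delta r\sqrt{D_c^2-4rt}\;dD_c\qquad\text{and}\qquad\delta\sqrt{D_b^2-4t}\;dD_b .$$

The integral $\int_{D_0}dD\sqrt{D^2-D_0^2}/D$ contains the term $-\pi D_0/2$. It follows that

$$\rho_I(t)=\rho_I(0)+16\pi r\delta(1-\sqrt r)\sqrt t+\dots,\qquad R_I(u)\simeq-\frac{32r\delta(1-\sqrt r)}{1-2u}.\tag{19}$$

The coefficient of $C_Fa\kappa$ in the inclusive rate is $2\delta^2\,{\rm Re}(F_L+2rF_T)+R_I$. By Eqs. (18) and (19), its virtual and real poles are equal and have the same sign:

$$\boxed{\;2\delta^2\,{\rm Re}\,(F_L+2rF_T)+R_I\;\simeq\;-\frac{64\,r(1-r)(1-\sqrt r)}{1-2u}\;}\tag{20}$$

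The residue is nonzero for every $0<r<1$.

The behavior at $u=1$ checks the relative sign and normalization of the two contributions. The term $t/(D_cD_q)$ gives $2\delta\,t\ln^2t$ in $\rho_I$, so $R_I\simeq-4\delta/(1-u)^2$. The end point $\xi\to0$ gives $F_L\simeq2/[\delta(1-u)^2]$ and no double pole in $F_T$. These soft-collinear double poles cancel in the inclusive sum, as they should.

**The pole (20) cannot cancel within the factorization formula of Refs. [3, 4].** At leading order in $n_f$, a cancellation would require an ambiguous parameter multiplying a tree-level coefficient with the same dependence on $a$ and $\kappa$. These two couplings are independent in Eq. (1). The candidates are the following.

- Singlet matrix elements, including those with derivatives, have tree coefficients proportional to $a^2$. Their $u=1/2$ ambiguities [10] can only affect that structure.
- Octet matrix elements have tree coefficients proportional to $\kappa^2$.
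- The pole masses enter through these same coefficients, as do the $1/m_b^2$ corrections of Ref. [6].
- The short-distance term in Eq. (12) has poles only at integer $u$.

There is no tree term proportional to $a\kappa$, because $T^a$ is traceless. The formula is therefore ambiguous at order $a\kappa\,\Lambda/m_b$, and it needs an additional long-distance contribution.

The $\kappa^2$ term behaves differently. The region $z\to r$ of Eq. (17) gives no $\sqrt t$ term. Its first nonanalytic term is $(6\delta^2/r)\,t\ln t$, so $R_8\simeq6\delta^2/[r(1-u)]$. The factor $\delta^2$ is the $r$ dependence of the tree-level ${}^1S_0^{(8)}$ coefficient, which is already present in the formula.

The soft limit of Eq. (2) suggests what is missing. The pair is created as ${}^3P_1^{(8)}$, and the chromoelectric field of the $b$ and $q$ quarks turns it into ${}^3S_1^{(1)}$. This amplitude interferes with direct singlet production. The field points along the recoil axis and couples through $\boldsymbol\epsilon\times\mathbf E$, which explains why only $F_T$ has the pole.

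Beneke and Vernazza [12] identified this type of color reconnection in exclusive decays to $P$-wave charmonium. Equation (20) shows that it survives the inclusive sum for the $J/\psi$. If $\Lambda\sim m_cv^2$, one expects an effect of relative order $v^2\kappa/a$. A calculation with free charm quarks does not fix its magnitude.

### 5.2 The branching ratio

For $m_b=4.8$ GeV and $M=3.097$ GeV we have $r=0.416$. Evaluating the formulas above by hand gives:

| | order $u^0$ | order $u^1$ |
|---|---|---|
| $F_L$ | $-3.78-3.17i$ | $-6.66-8.77i$ |
| $F_T$ | $-3.26-1.16i$ | $-10.58-2.36i$ |
| $R_I$ | $-0.643$ | $-3.77$ |
| $R_8$ | $0.0989$ | $0.519$ |

We use the full NLO Wilson coefficients, with $\alpha_s(M_W)=0.120$ and $\beta_0=23/3$. The real-emission terms are truncated as

$$\langle R\rangle=\frac{\alpha_s(\mu)}{4\pi}\left[R^{(0)}+\hat\alpha_\mu\left(R^{(1)}+L_\mu R^{(0)}\right)\right].$$

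At $\mu=m_b$, the $\alpha_s^2\beta_0$ terms change the amplitudes as follows:

$$a_L:\ 0.030-0.052i\ \to\ 0.000-0.082i,\qquad a_T:\ 0.039-0.019i\ \to\ 0.001-0.028i .$$

The real parts nearly vanish, while the absorptive parts grow by 50–60%. The pole (18) makes $a_T$ ambiguous by

$$\frac{C_F\kappa}{\beta_0}\,\frac{4e^{5/6}}{1+\sqrt r}\,e^{-1/(2\hat\alpha)}\simeq0.016,$$

using the usual measure $|{\rm Im}|/\pi$ of the Borel integral. This is more than half of $|a_T|$.

One choice remains, and it concerns terms we have not calculated. In the product $aR_I$ we replace the strongly scale-dependent $a(\mu)$ by the amplitude (13) at zero recoil, $r=1$, where it is real and independent of helicity. The prescription of Refs. [1, 3] makes essentially the same replacement.

Normalizing to the semileptonic rate as in Ref. [2] gives ${\rm BR}=0.30\,(f/515\ {\rm MeV})^2\,\Gamma/\Gamma_0$. For $f=515$ MeV we obtain:

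| $\mu$ | $\alpha_s$ | $a$ | $\kappa$ | $10^3\,{\rm BR}$, one loop | $10^3\,{\rm BR}$, with $\alpha_s^2\beta_0$ |
|---|---|---|---|---|---|
| $m_b/2$ | 0.271 | 0.103 | 0.750 | 0.9 | 2.4 |
| $m_b$ | 0.216 | 0.183 | 0.716 | 0.7 | 1.3 |
| $2m_b$ | 0.180 | 0.245 | 0.693 | 1.2 | 1.0 |

Dropping $R_I$ from the central one-loop entry recovers the $0.9\times10^{-3}$ of Ref. [2]. Keeping the bare $a(m_b)$ in $aR_I$ would lower both central entries to $0.3\times10^{-3}$.

The scale dependence is not reduced, because the $\alpha_s^2$ terms without a quark loop are absent. The numerical value is therefore an estimate, whereas the leading-$n_f$ coefficients and the residue (20) are exact.

The estimate remains at least a factor of three below the data. Determinations of octet matrix elements from this decay attribute the whole difference to terms proportional to $\kappa^2$. Equation (20) shows that they also leave out an interference term linear in $\Lambda_{QCD}$.

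## Appendix

Equation (14) gives

$$R_i^{(1)}=-{\rm FP}\!\int\frac{dt}t\,\rho_i(t),$$

where FP means that the integral is cut off at $t_0\to0$ and the $\ln t_0$ term is dropped.

Let $\tanh\phi=\sqrt{1-r/z}$. On the range $0<t<(\sqrt z-\sqrt r)^2$, with $D_c=z-r+t$, we have

$$\begin{aligned}{\rm FP}\!\int\frac{dt}t\sqrt\lambda&=(z-r)[2\ln(z-r)-1]-z\ln z+r\ln r\equiv H(z,r),\\
{\rm FP}\!\int\frac{dt\,\sqrt\lambda}{tD_c}&=2\ln(z-r)-\ln r-2\phi\coth\phi\equiv H_1,\\
\int\frac{dt\,\sqrt\lambda}{D_c^2}&=1+\tfrac12\ln\frac zr-\phi\coth\phi\equiv H_2 .\end{aligned}$$

We also need

$$U(y)\equiv\int_0^{(1-\sqrt y)^2}dt\,\sqrt{\lambda(1,y,t)}=\tfrac12(1-y^2)+y\ln y .$$

Equation (17) gives at once

$$R_8^{(1)}=-\frac23\int_r^1dz\,\frac{(1-z)^2}{z^3}\left[c_0H(z,r)-4zc_1H_2\right].$$

For the interference, write $R_I^{(1)}=-4(Q_1+Q_2+Q_3+Q_4)$, grouping the terms of Eq. (15) by their denominators.

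**The terms $2r+4r^2/D_c$.** These give

$$Q_1=\int_r^1dz\,\frac{1-z}z\left[2rH(z,r)+4r^2H_1\right].$$

**The terms with $D_b$ alone.** Set $y=1-D_b$ and $j=1-r/y$. At fixed $D_b$, the range of $D_c$ has length $j\sqrt{\lambda(1,y,t)}$ and midpoint $D_b+t-j(D_b-t)/2$. Thus

$$Q_2=\int_r^1\frac{j\,dy}{1-y}\left\{-\left[4r+(1-y)\left(1-\tfrac j2\right)\right]H(1,y)+\left(2\delta-\tfrac j2\right)U(y)\right\}.$$

**The term with $D_q$ alone.** At fixed $D_q$, the range of $D_c$ has length $(1-t/D_q)\sqrt{\lambda(1,r,D_q)}$. This gives $Q_3=(r-\frac12)U(r)$.

The integrals $Q_1$ and $Q_2$ are elementary apart from ${\rm Li}_2(\delta)$. The terms containing $\phi$ are done with $z=r\cosh^2\phi$. The sum $-4(Q_1+Q_2+Q_3)$ is the explicit part of Eq. (16).

**The terms with two denominators.** Define $I_n^i=\int dt\,t^n\int dD_c\,dD_q/(D_cD_i)$ for $i=q,b$. Then

$$Q_4=2\delta\left(I_0^q+I_1^q-I_0^b-I_1^b\right)+4rI_0^b .$$

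For $0<x<\delta$, introduce

$$S=\frac{x(\delta-x)}{1-x},\quad G=\frac{rx^2}{1-x^2},\quad J=\frac{x^2}{1-x},\quad Y=\ln\frac{rx}{\delta-x^2},\quad A_\pm=\frac1x+\frac1{\delta+x}\pm\frac1{1\mp x}.$$

For $I^q_n$, let $x$ and $\bar x=(\delta-x)/(1-x)$ be the light-cone components of $p-P$, so that $D_q=S$. Put $t=\tau S$. The end points of $D_c$ are $x(1-\bar x)+\tau\bar x(1+x)$ and its image under $x\leftrightarrow\bar x$.

The $D_c$ integral is antisymmetric under this exchange. It can therefore be written as a single logarithm integrated over $0<x<\delta$. Doing the $\tau$ integral gives

$$I_0^q+I_1^q=\int_0^\delta dx\,\frac{dS}{dx}\left[\left(G-\tfrac12G^2\right)\frac YS-\frac G2\right].$$

For $I^b_n$, let $x$ be a light-cone component of $k$, so that $t=x(D_b-x)/(1-x)$. The same antisymmetry gives

$$I_n^b=\int_0^\delta\frac{dD_b}{D_b}\int_0^{D_b}dx\;t^n\,\frac{\partial t}{\partial x}\,\ln\frac{D_b(1+x)-x(\delta+x)}{1-x}.$$

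We integrate by parts in $x$, and then integrate the resulting rational function over $x<D_b<\delta$. The result is

$$I_0^b=\int_0^\delta dx\left[A_-GY+A_+J\ln\frac\delta x-\frac{2S}{1-x^2}\right],$$

$$I_1^b=\frac12\int_0^\delta dx\left[S(A_+J-A_-G)-\frac{S^2}{1-x^2}-A_-G^2Y-A_+J^2\ln\frac\delta x\right].$$

At $r=0.416$, Gaussian quadrature gives $I_0^q+I_1^q\simeq0.076$, $I_0^b\simeq0.011$ and $I_1^b\simeq0.0002$. Hence $Q_4\simeq0.094$.

As a check, the terms of order $\delta$ and $\delta^2$ cancel in Eq. (16), leaving

$$R_I^{(1)}=\delta^3\left[\tfrac{28}3\ln\delta-\tfrac{97}9-\tfrac43\pi^2\right]+\dots$$

Expanding Eq. (15) in $\delta$ before integrating gives the same expression.
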